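\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\def\OO{\mathcal{O}}
\def\X{\mathfrak{X}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\kh{\widehat{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The number of Kochen operators in holomorphy rings]{On the number of Kochen operators in holomorphy rings of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of a field $F$ that is integral at every $p$-adic valuation of ramification at most $e$ and residue degree dividing $f$ can be expressed through finitely many values of the Kochen operator. Anscombe, Dittmann and Fehm asked whether these expressions are necessarily of unbounded complexity when $F=\QQ(X_1,X_2,\ldots)$ and $e=f=1$. We prove that the number of values needed in $\QQ(X_1,\ldots,X_n)$ is $n$ or $n+1$ whenever $e$ is large in terms of $n$, and that the corresponding number for $\FF_q(X_1,\ldots,X_n)$ is exactly $n$. This gives an affirmative answer, in every characteristic, for Roquette's holomorphy rings, where $e=\infty$, and it shows that these rings have no uniform diophantine definition. The question for a fixed finite $e$ remains open.
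\end{abstract}


\maketitle

\section{Introduction}

A {\it holomorphy ring} of a field $F$ is an intersection of valuation rings of $F$. When the valuation rings are those of the $p$-adic valuations of $F$, the holomorphy ring is the $p$-adic counterpart of the cone of totally positive elements. Just as a totally positive element is a sum of squares, an element of this ring is built from values of a single rational function, the Kochen operator. In this article we estimate how many values are needed.

Throughout, $k$ is a number field or a finite field. In the first case $\OO$ is the valuation ring of a fixed finite prime $\p$ of $k$, $t$ is a uniformizer and $\kh$ is the completion. In the second case $\OO=\kh=k$ and $t=0$. We write $\OO/t\OO=\FF_q$. A {\it type} is a pair $\tau=(e,f)$, where $f$ is a positive integer and $e$ is a positive integer or $\infty$. If $k$ is finite, we allow only $e=\infty$. Set $Q=q^f$.

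For a field $F\supseteq k$, let $\X(F)$ be the set of valuation rings $V$ of $F$ with $V\cap k=\OO$. The maximal ideal of $V$ is $\m_V$ and its valuation is $v$. Let $Z^\tau(F)$ consist of the $V\in\X(F)$ whose residue field embeds in $\FF_Q$ and for which, if $e<\infty$, the interval $(0,v(t)]$ of the value group has at most $e$ elements. The rings we study are
$$R^\tau(F)=\bigcap_{V\in Z^\tau(F)}V,$$
where an empty intersection is $F$. Put
$$\beta(T)=\frac{T^Q-T}{(T^Q-T)^2-1}.$$
For $e<\infty$ the {\it Kochen operator} is $\gamma=\beta^e/t$. For $e=\infty$ the function $\beta$ takes its place. Call $x\in F$ {\it admissible at} $V\in\X(F)$ if $x$ is not a pole of $\beta$ and
$$\gamma(x)\in V\ \text{ when } e<\infty,\qquad \beta(x)\in\m_V\ \text{ when } e=\infty.$$
A set is admissible at $V$ if all its elements are. A finite set $S\subseteq F$ is a {\it certificate} for $y\in F$ if $y$ lies in every $V\in\X(F)$ at which $S$ is admissible. Equivalently, $y$ satisfies an equation of Kochen's kind in which the operator is applied only to elements of $S$ (Lemma~\ref{equation}). The elements that have a certificate are precisely those of $R^\tau(F)$. We define
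$$\kappa^\tau(F)=\inf\{m:\text{every $y\in R^\tau(F)$ has a certificate with at most $m$ elements}\}.$$
No restriction is placed on degrees or heights, so a lower bound for $\kappa^\tau$ applies to all such equations. The following results form the background.

\smallskip

(1) Cassels \cite{Cassels} proved that $1+X_1^2+\cdots+X_n^2$ is not a sum of $n$ squares in $\mathbb{R}(X_1,\ldots,X_n)$. Hence $\mathbb{R}(X_1,X_2,\ldots)$ has infinite Pythagoras number. Pfister \cite{Pfister} then constructed nonreal fields of arbitrarily large level.

\smallskip

(2) The description of $R^\tau(F)$ for finite $e$ is due to Kochen \cite{Kochen} and Roquette; see \cite[\S6]{PR}. Roquette \cite{Roquette} also treated intersections of valuation rings that are restricted only through their residue fields. By his principal ideal theorem, $R^\tau(F)$ is a B\'ezout domain for every type, including $e=\infty$.

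\smallskip

(3) For finite $e$, Anscombe, Dittmann and Fehm \cite{ADF} introduced a Pythagoras number $\pi^\tau_\p(F)$, which bounds at once the number of operators, the degrees and the heights. It satisfies $\kappa^\tau\le 2(\pi_\p^\tau)^2$ (Remark~\ref{compare}). They proved that $\pi_\p^\tau$ is bounded on number fields. They knew no field for which it is infinite, and they asked whether $\pi_p^{(1,1)}(\QQ(X_1,X_2,\ldots))=\infty$ \cite[Question 2.6]{ADF}. They also showed that $\sup_p\pi^{(1,1)}_p(\QQ)=\infty$. This gives no information on $\kappa^\tau$, which is at most $1$ for number fields by Theorem~\ref{upper}.

\smallskip

(4) Daans, Dittmann and Fehm \cite{DDF} bound the number of quantifiers in a diophantine definition from below by the transcendence degree of its witnesses. They treat sums of squares and norm forms by means of the incompressibility of quadrics and Severi--Brauer varieties.

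\smallskip

We prove analogues of the theorems in (1) for the rings in (2). If $k$ is finite, then
$$\kappa^\tau(k(X_1,\ldots,X_n))=n$$
for all $n$ (Theorem~\ref{finite main}). If $k$ is a number field, then for each $n$ there is an integer $e_0(n)$, depending only on $n$ and $\kh$, such that
$$n\le\kappa^{(e,f)}(k(X_1,\ldots,X_n))\le n+1\qquad\text{for all $f$ and all $e$ with } e_0(n)\le e\le\infty$$
(Theorem~\ref{number main}). The lower bounds persist when further variables are adjoined. Thus $\kappa^{(\infty,f)}(k(X_1,X_2,\ldots))=\infty$ in every characteristic, which answers the question in (3) for Roquette's rings. It follows that these rings are not uniformly diophantine, and that in some fields they are not definable at all (Section~6). We know of no earlier lower bound for the number of operators that grows with the number of variables.

We do not settle the question of \cite{ADF} as it was posed, with $e=1$, or for any other fixed finite $e$. For finite $e$ we obtain that $\kappa^{(e,f)}(k(X_1,X_2,\ldots))$ tends to infinity with $e$, and that it is always at least $3$.

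As in (4), the lower bounds come from incompressible varieties. Ours are smooth hypersurfaces whose reduction has no $\FF_Q$-point. The function field of such a hypersurface has no valuation of type $\tau$, but we show that each subfield of smaller transcendence degree has one. Over a finite field this rests on Esnault's method of counting points modulo $q$ \cite{Esnault}. Over a number field the subfields are function fields of rationally connected varieties, and we combine theorems of Kartas \cite{Kartas} and Birkar \cite{Birkar} to find points on them with bounded ramification.

A {\it variety} is an integral separated scheme of finite type over a field. It is called {\it rationally connected} if it is geometrically integral and geometrically rationally connected. A {\it $k$-place} is a place that is the identity on $k$.

\section{Certificates and projective models}

This section collects the formal properties of certificates and proves the upper bound for $\kappa^\tau$. The type $\tau$ is arbitrary. The first two lemmas are versions of the basic facts in \cite[\S6]{PR}, arranged to include $e=\infty$.

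\begin{lemma}\label{basic}
Let $F$ be an extension of $k$.
\begin{itemize}
\item[(1)] A ring $V\in\X(F)$ is in $Z^\tau(F)$ if and only if every element of $F$ is admissible at $V$.
\item[(2)] An element of $F$ is in $R^\tau(F)$ if and only if it has a certificate. The set $Z^\tau(F)$ is nonempty if and only if each finite subset of $F$ is admissible at some $V\in\X(F)$.
\item[(3)] If $k\subseteq E\subseteq F$ and $S\cup\{y\}\subseteq E$, then $S$ is a certificate for $y$ in $E$ if and only if it is one in $F$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $x\notin V$, then $v(\beta(x))=-Qv(x)>0$. If $x\in V$ and $x^Q-x\in\m_V$, then $v(\beta(x))=v(x^Q-x)>0$. In particular,
\begin{equation}\label{small}
\beta(x)V=xV\qquad\text{for } x\in\m_V.
\end{equation}
In the remaining case $x^Q-x$ is a unit of $V$, so $x$ is a pole of $\beta$ or $v(\beta(x))\le0$, and $x$ is not admissible. This proves (1) for $e=\infty$.

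For $e<\infty$ it shows that all elements are admissible exactly when the residue field embeds in $\FF_Q$ and $e\delta\ge v(t)$ for every value $\delta>0$. If $e\delta<v(t)$, then $\delta,\ldots,e\delta,v(t)$ are $e+1$ distinct elements of $(0,v(t)]$. Conversely, suppose that $0=\delta_0<\delta_1<\cdots<\delta_{e+1}\le v(t)$. Then the least difference $\delta=\delta_{i+1}-\delta_i$ satisfies $e\delta<v(t)$.

(2) The set $\X(F)$ is closed in $\{0,1\}^F$, hence compact. The conditions ``$y\notin V$'' and ``$x$ is admissible at $V$'' define closed subsets. Now apply (1).

(3) The restriction map $\X(F)\to\X(E)$ is surjective.
\end{proof}

\begin{lemma}\label{equation}
Let $S\subseteq F$ be a finite set containing no pole of $\beta$. If $e<\infty$, let $A=\OO[\gamma(S)]$ and $I=tA$. If $e=\infty$, let $A=\OO[\beta(S)]$ and $I=(t,\beta(S))A$. Then $S$ is a certificate for $y$ if and only if
$$(1+b)y^d+a_1y^{d-1}+\cdots+a_d=0$$
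for some $d\ge1$, $b\in I$ and $a_1,\ldots,a_d\in A$.
\end{lemma}

\begin{proof}
We may assume $y\ne0$. The set $S$ fails to be a certificate exactly when some valuation ring $V$ of $F$ contains $A[y^{-1}]$ and has $I\cup\{y^{-1}\}\subseteq\m_V$. By Chevalley's extension theorem, this happens exactly when $I$ and $y^{-1}$ generate a proper ideal of $A[y^{-1}]$. The displayed equation, divided by $y^d$, says that they do not.
\end{proof}

\begin{remark}\label{compare}
Let $e<\infty$ and $\pi^\tau_\p(F)\le N$. By the definition in \cite[\S2.2]{ADF}, each $y\in R^\tau(F)$ is then a root of a monic polynomial of degree at most $N$ whose other coefficients have the form $a/(1+t'b)$. Here $t'$ is a uniformizer of $\OO$, and each of $a$ and $b$ is a polynomial over $\OO$ in $N$ values of $\gamma$. The arguments of these values form a certificate for $y$. Hence $\kappa^\tau(F)\le 2N^2$.
\end{remark}

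\begin{lemma}\label{places}
Let $\lambda:F\to L\cup\{\infty\}$ be a $k$-place, let $V_0\in\X(L)$ and let $V=\lambda^{-1}(V_0)\in\X(F)$. If $\lambda(x)=\infty$, or if $\lambda(x)$ is admissible at $V_0$, then $x$ is admissible at $V$. In particular, $V_0\in Z^\tau(L)$ implies $V\in Z^\tau(F)$.
\end{lemma}

\begin{proof}
A pole of $\beta$ is algebraic over $k$, so $\lambda$ maps it to a pole of $\beta$ in $L$. Thus $x$ is not a pole, and $\lambda(\beta(x))=\beta(\lambda(x))$, where $\beta(\infty)=0$. The first assertion follows, since $\m_V=\lambda^{-1}(\m_{V_0})$ and $\lambda(t)=t$. The second follows from Lemma~\ref{basic}(1).
\end{proof}

For the upper bound we regard elements of $F$ as morphisms from a projective model to $\PP^1_\OO$, and we use homogeneous prime avoidance to work near finitely many points at once. Olberding \cite[\S\S2--3]{Olberding} uses these two devices to show that holomorphy rings are Pr\"ufer or B\'ezout domains.

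\begin{theorem}\label{upper}
Let $F$ be finitely generated of transcendence degree $n$ over $k$. Then $\kappa^\tau(F)\le n+1$. If $k$ is finite, then $\kappa^\tau(F)\le n$.
\end{theorem}

\begin{proof}
Let $S$ be a certificate for $y\in R^\tau(F)$. An element $s$ with $\beta(s)=0$ is admissible everywhere, so we may assume that $S$ contains no such element. We may also assume that $S$ is nonempty. Choose an integral projective $\OO$-scheme $Y$ with function field $F$ on which $y$ and all $s\in S$ define morphisms to $\PP^1_\OO$.

The homogenized numerator and denominator of $\beta$ have no common zero on $\PP^1_\OO$, so $\beta$ is an endomorphism of $\PP^1_\OO$. Let $J_s$ be the ideal sheaf of the preimage of the zero section under $\beta\circ s$, and let $J=\sum_{s\in S}J_s\ne0$. After blowing up, we may assume that $J$ is invertible. Each $V\in\X(F)$ has a center on $Y$. Write $JV$ for the ideal of $V$ generated by the stalk of $J$ at this center. Then $S$ is admissible at $V$ if and only if
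\begin{equation}\label{J}
(JV)^e\subseteq tV\ \text{ when } e<\infty,\qquad JV\subseteq\m_V\ \text{ when } e=\infty.
\end{equation}
Let $B\subseteq Y$ be the closed set on which $t=0$ and $y=\infty$. A ring $V\in\X(F)$ omits $y$ exactly when its center is in $B$. We have $\dim B\le n$, and $\dim B\le n-1$ if $k$ is finite.

We claim that for each nonempty closed set $B'\subseteq B$ there are an element $a\in F$ and a dense open subset $U$ of $B'$ such that $a$ is not admissible at any $V\in\X(F)$ centered in $U$. Given the claim, we apply it to $B$, then to $B\smallsetminus U$, and so on. After at most $\dim B+1$ steps nothing is left, and the elements obtained form a certificate for $y$.

To prove the claim, let $\xi_1,\ldots,\xi_r$ be the generic points of $B'$. By homogeneous prime avoidance they lie in an affine open subset of $Y$. Let $A$ be the semilocal ring of $Y$ at these points. The ideal $JA$ is invertible, hence generated by an element $c$. Let $\Lambda$ be the set of indices $i$ with $c(\xi_i)\ne0$. For $i\in\Lambda$, some $\beta\circ s$ does not vanish at $\xi_i$, so the residue field at $\xi_i$ contains an element $z_i$ with $z_i^Q\ne z_i$. By the Chinese Remainder Theorem there is a unit $u$ of $A$ such that $a=uc$ satisfies $a(\xi_i)=z_i$ for all $i\in\Lambda$.

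If $i\in\Lambda$, then $a$ is regular and $a^Q-a$ is invertible on a neighborhood of $\xi_i$. Hence $a$ is not admissible at any $V$ centered there. If $i\notin\Lambda$, take a neighborhood of $\xi_i$ on which $a$ generates $J$. Let $V$ be centered at a point of this neighborhood in the closure of $\xi_i$. Then $a\in\m_V$, and \eqref{small} gives $\beta(a)V=aV=JV$. Were $a$ admissible at $V$, then $S$ would be admissible by \eqref{J}, and $y$ would be in $V$. This is impossible because the center of $V$ is in $B$. The claim follows.
\end{proof}

\section{A geometric criterion for lower bounds}

In this section we reduce the lower bound to a statement about subfields of the function field of a hypersurface. The case of one variable needs no geometry. If $x\in F$ is transcendental over $k$, then $\beta(x)$ is in $R^\tau(F)$, and by Lemma~\ref{equation} the empty set is not a certificate for it. Thus $\kappa^\tau(F)\ge1$.

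Let $n\ge2$. By Poonen's Bertini theorem \cite[Theorem 1.2]{Poonen}, there is a smooth hypersurface in $\PP^n_{\FF_q}$ that avoids any prescribed finite set of closed points. Choose one without $\FF_Q$-points, and lift its equation to a form $G\in\OO[T_0,\ldots,T_n]$ of the same degree $d$. Let
$$W_n=\{G=0\}\subseteq\PP^n_k.$$
Since its reduction is smooth, $W_n$ is smooth and geometrically integral, of dimension $n-1$. We fix such a hypersurface for each $n$ and $f$.

If $V\in Z^\tau(F)$ and $z\in V^{n+1}$ has a coordinate that is a unit, then $G(z)$ is a unit of $V$. Any point of $\PP^n(F)$ has coordinates of this kind. Applying this to the generic point of $W_n$, we find that $Z^\tau(k(W_n))=\emptyset$.

\begin{definition}
The hypersurface $W_n$ is {\it $\tau$-incompressible} if $Z^\tau(E)\ne\emptyset$ for all fields $k'$ and $E$ such that $k\subseteq k'\subseteq\kh$, $k'\subseteq E\subseteq k'(W_n)$, and $E/k'$ has transcendence degree less than $n-1$.
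\end{definition}

\begin{lemma}\label{few}
Suppose that $W_n$ is $\tau$-incompressible, and let $k\subseteq k'\subseteq\kh$. Then every set $S$ of at most $n-1$ elements of $k'(W_n)$ is admissible at some ring in $\X(k'(W_n))$.
\end{lemma}

\begin{proof}
Let $E=k'(S)$. Since valuation rings of $E$ extend to $k'(W_n)$, it is enough to see that $Z^\tau(E)\ne\emptyset$. This holds by hypothesis if $E/k'$ has transcendence degree less than $n-1$. Otherwise $S$ is algebraically independent over $k'$, so there is a $k$-place from $E$ onto $k'\subseteq\kh$. The valuation ring of $\kh$ is in $Z^\tau(\kh)$, and Lemma~\ref{places} applies.
\end{proof}

\begin{theorem}\label{criterion}
Suppose that $W_n$ is $\tau$-incompressible. If $F$ has a $k$-place onto $k'(X_1,\ldots,X_n)$ for some field $k'$ with $k\subseteq k'\subseteq\kh$, then $\kappa^\tau(F)\ge n$.
\end{theorem}

\begin{proof}
Choose $x_i\in F$ with image $X_i$, and let $y=1/G(1,x_1,\ldots,x_n)$. Given $V\in Z^\tau(F)$, choose $c\in V$ so that $z=(c,cx_1,\ldots,cx_n)$ is in $V^{n+1}$ and has a unit coordinate. Then $y=c^d/G(z)\in V$. Hence $y\in R^\tau(F)$.

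The polynomial $G(1,X_1,\ldots,X_n)$ is irreducible over $k'$, and it defines a place of $k'(X_1,\ldots,X_n)$ onto $k'(W_n)$. By composition we obtain a $k$-place $\lambda$ of $F$ onto $k'(W_n)$ with $\lambda(y)=\infty$.

Let $S\subseteq F$ have at most $n-1$ elements. By Lemma~\ref{few}, the finite values of $\lambda$ on $S$ are admissible at some $V_0\in\X(k'(W_n))$. By Lemma~\ref{places}, $S$ is admissible at $V=\lambda^{-1}(V_0)$. Since $y\notin V$, the set $S$ is not a certificate for $y$.
\end{proof}

\begin{remark}\label{examples}
A place as in the theorem exists for $k(X_1,X_2,\ldots)$: take a lexicographic monomial valuation in the variables $X_j$, $j>n$. It also exists for the function field of a smooth $k$-variety of dimension $n+1$ with a $\kh$-point. Indeed, such a variety has a closed point whose residue field $k'$ embeds in $\kh$. (If $k$ is a number field, choose \'etale coordinates near the given point and approximate their values by elements of $k$.) The exceptional divisor over this closed point has function field $k'(X_1,\ldots,X_n)$.
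\end{remark}

\section{The case where $k$ is a finite field}

In this section $k=\FF_q$. We count points modulo $q$ as in Esnault \cite{Esnault}; for the birational invariance of this count, see also Kahn \cite{Kahn}. Following Fakhruddin and Rajan \cite{FR}, we reach singular varieties by way of de Jong's theorem \cite[Theorem 5.13 and Corollary 5.15]{dJ}, in the following form.

\smallskip

{\it If $X$ is a projective $k$-variety, then there are a smooth projective $k$-variety $Y$, a generically finite surjective morphism $Y\to X$, and a finite group $\Gamma$ acting on $Y$ over $X$, such that $k(Y)^\Gamma$ is purely inseparable over $k(X)$.}

\smallskip

Fix a prime $\ell$ not dividing $q$. For a $k$-variety $U$, write $H^i(U)=H^i_{\text{\rm\'et}}(U_{\overline{k}},\overline{\QQ}_\ell)$. Let $h^i(U)\subseteq H^i(U)$ be the sum of the generalized eigenspaces of the geometric Frobenius for those eigenvalues $\alpha$ for which $\alpha/q$ is not an algebraic integer. Passing to this summand preserves exact sequences.

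\begin{lemma}\label{birational}
For a smooth $k$-variety $U$, restriction to a dense open subset induces an isomorphism on $h^i$. A dominant morphism $U'\to U$ of smooth $k$-varieties induces an injection $h^i(U)\to h^i(U')$.
\end{lemma}

\begin{proof}
We make two observations. First, let $U'\to U$ be dominant. After we shrink $U$ and replace $U'$ by the preimage, a closed point of the generic fiber spreads out to a subscheme $T\subseteq U'$ that is finite and flat over $U$. The trace map shows that $H^i(U)\to H^i(T)$ is injective. Hence $H^i(U)\to H^i(U')$ is injective.

Second, a dense open subset of $U$ is obtained by successively removing smooth closed subvarieties $Z$ of codimension $c\ge1$. By the Gysin sequence, the kernel and cokernel of each restriction map are subquotients of groups $H^j(Z)(-c)$.

The Frobenius eigenvalues on the cohomology of a smooth projective variety are algebraic integers \cite[Corollaire 5.5.3]{Deligne}. The same then holds for all smooth varieties, by induction on the dimension. For by the second observation the property is unaffected by passing to or from a dense open subset, and de Jong's theorem together with the first observation reduces it to the projective case.

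Consequently all eigenvalues on $H^j(Z)(-c)$ are divisible by $q$. The second observation now gives the first assertion, and with the first observation this gives the second.
\end{proof}

\begin{theorem}\label{finite subfields}
Let $W$ be a smooth projective hypersurface of dimension $N\ge1$ over $k$. If $k\subseteq E\subseteq k(W)$ and $E/k$ has transcendence degree $r<N$, then $E$ has a valuation ring with residue field $k$.
\end{theorem}

\begin{proof}
The field $E$ is finitely generated. We show first that every projective model $X$ of $E/k$ has a $k$-point. Choose $Y$ and $\Gamma$ by de Jong's theorem. Let $U\subseteq X$ be a smooth dense affine open subset over which $Y$ is finite, and let $Y_U$ be its preimage. Since $U$ is normal and $k(Y)^\Gamma/E$ is purely inseparable, $Y_U/\Gamma\to U$ is a universal homeomorphism. Thus $H^i(U)=H^i(Y_U)^\Gamma$, and Lemma~\ref{birational} gives
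$$h^i(Y)^\Gamma\cong h^i(U).$$

If $i>r$, then $H^i(U)=0$ because $U$ is affine. If $0<i\le r$, then $i<N$, so the weak Lefschetz theorem gives $h^i(W)\cong h^i(\PP^{N+1})=0$. A dense open subset of $W$ dominates $U$, so $h^i(U)=0$ by Lemma~\ref{birational}. Finally, $U$ is geometrically connected because $W$ is geometrically integral. Hence $h^0(U)$ is one-dimensional with eigenvalue $1$. The trace formula now yields
$$\#(Y/\Gamma)(k)=\sum_i(-1)^i\operatorname{Tr}\big(\operatorname{Frob}\mid H^i(Y)^\Gamma\big)=1+q\xi,$$
where $\xi$ is an algebraic integer. This number is not zero. So $Y/\Gamma$ has a $k$-point, and therefore $X$ has one.

The projective models of $E/k$ are directed by domination, and their sets of $k$-points are finite and nonempty. Hence there is a compatible system of $k$-points on them. Let $V\subseteq E$ be the union of the local rings at these points. It is a local ring with residue field $k$. Each nonzero $x\in E$ defines a morphism to $\PP^1_k$ on some model, so $x$ or $x^{-1}$ is in $V$. Thus $V$ is a valuation ring of $E$.
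\end{proof}

\begin{theorem}\label{finite main}
Let $k$ be finite. Then $W_n$ is $\tau$-incompressible for every $n\ge2$ and every type $\tau$. Moreover,
$$\kappa^\tau(k(X_1,\ldots,X_n))=n\ \text{ for all } n,\qquad \kappa^\tau(k(X_1,X_2,\ldots))=\infty.$$
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{finite subfields}. The lower bounds follow from Theorem~\ref{criterion} and Remark~\ref{examples}, together with the case $n=1$ noted at the start of Section~3. The upper bound is Theorem~\ref{upper}.
\end{proof}

\section{The case where $k$ is a number field}

Now let $k$ be a number field. Here we must control ramification as well as residue fields, and for this we need more than a point count. The first lemma is a standard consequence of the theorems cited in its proof.

\begin{lemma}\label{RC}
Let $W$ be a smooth complex projective hypersurface of dimension $N$. If $W$ maps rationally and dominantly to a smooth projective variety $X$ with $\dim X<N$, then $X$ is rationally connected.
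\end{lemma}

\begin{proof}
Let $B$ be a smooth projective model of the base of the maximal rationally connected fibration of $X$, and suppose that $r=\dim B>0$. By \cite[Corollary 1.4]{GHS}, $B$ is not uniruled, so $K_B$ is pseudoeffective \cite[Corollary 0.3]{BDPP}. Since $0<r<N$, the Lefschetz theorem gives $H^0(W,\Omega^r_W)=0$. We contradict this.

If $r=1$, then $B$ is a curve of positive genus, and a nonzero $1$-form on $B$ pulls back to one on $W$. If $r\ge2$, then $N\ge3$, so $\operatorname{Pic}(W)$ is generated by $\OO_W(1)$. Choose a birational morphism $\mu:W'\to W$, with $W'$ smooth and projective, such that the induced map $\psi:W'\to B$ is a morphism. The divisor $\mu_*\psi^*K_B$ is pseudoeffective, so its line bundle is $\OO_W(a)$ with $a\ge0$. Pulling back $r$-forms gives a nonzero map $\OO_W(a)\to\Omega^r_W$ outside a set of codimension at least $2$, and this map extends to $W$. Since $\OO_W(a)$ has a nonzero section, so does $\Omega_W^r$.
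\end{proof}

A field of characteristic $0$ is {\it geometrically $C_1$} if every smooth projective rationally connected variety over it has a rational point. We use two results of Kartas \cite[Corollary 1.1.3 and Theorem 1.1.1]{Kartas}.

\begin{itemize}
\item[(K1)] {\it A maximal totally ramified extension of $\kh$ is geometrically $C_1$.}
\item[(K2)] {\it A henselian valued field with divisible value group is geometrically $C_1$ if its residue field has characteristic $0$ and is geometrically $C_1$.}
\end{itemize}

Fix a maximal totally ramified extension $M$ of $\kh$. We show that a finite part of $M$ suffices for all varieties of a given dimension. The first step treats a single family, using ultraproducts in the manner of Duesler and Knecht \cite{DK} and of \cite{Kartas}.

\begin{lemma}\label{family}
Let $L\subseteq M$ be a finite extension of $\kh$. Let $\mathcal{Y}\to H$ be a smooth projective morphism of $L$-schemes of finite type with rationally connected fibers. Then there is a finite extension $L'\subseteq M$ of $L$ such that $\mathcal{Y}_h(L')\ne\emptyset$ for all $h\in H(L)$.
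\end{lemma}

\begin{proof}
We may assume that $H$ is affine. Write $M$ as the union of finite extensions $L\subseteq M_1\subseteq M_2\subseteq\cdots$. If the lemma fails, there are points $h_j\in H(L)$ with $\mathcal{Y}_{h_j}(M_j)=\emptyset$. Let $*$ denote the ultrapower with respect to a nonprincipal ultrafilter on the positive integers. The $h_j$ define a point $h\in H(L^*)$.

The field $M_i^*$ is henselian with value group $\ZZ^*$. Coarsen its valuation by the convex subgroup $\ZZ$. The result is henselian, and its value group $\ZZ^*/\ZZ$ is divisible. Its residue field is $M_i$, because $M_i$ is locally compact. These coarsenings are compatible as $i$ varies. So $\bigcup_iM_i^*$ is a henselian field with divisible value group and residue field $M$, and by (K1) and (K2) it is geometrically $C_1$.

Thus $\mathcal{Y}_h$ has a point over $M_i^*$ for some $i$. By \L o\'s's theorem, $\mathcal{Y}_{h_j}(M_i)\ne\emptyset$ for infinitely many $j$. Taking $j\ge i$ gives a contradiction.
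\end{proof}

Pieropan \cite[Theorem 1.5]{Pieropan} proved that in characteristic $0$ a proper rationally connected variety has a point over an extension whose degree is bounded in terms of the dimension. We follow her reduction to Fano varieties, and use Lemma~\ref{family} to keep the extension totally ramified.

\begin{proposition}\label{uniform}
Let $L\subseteq M$ be a finite extension of $\kh$, and let $m\ge0$. There is a finite extension $L'\subseteq M$ of $L$ over which every smooth projective rationally connected $L$-variety of dimension at most $m$ has a point.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $m\ge1$, and let $L_1$ be a field that works for $L$ and $m-1$. Recall that if a smooth geometrically integral variety over a local field has a rational point, then its rational points are Zariski dense.

We first treat Fano varieties. Let $\Phi$ be a geometrically integral projective $L_1$-variety of dimension at most $m$ with terminal singularities and $-K_\Phi$ ample. It is rationally connected \cite{Zhang}. By Birkar's theorem \cite[Theorem 1.1]{Birkar}, such varieties form a bounded family over the algebraic closure. So there are integers $a$ and $D$, depending only on $m$, such that $-aK_\Phi$ is very ample of degree at most $D$. This divisor class is defined over $L_1$, and it embeds $\Phi$ in $\PP^{D+m}_{L_1}$ with degree at most $D$.

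The geometrically integral subvarieties of $\PP^{D+m}_{L_1}$ of degree at most $D$ are parametrized by a subscheme $H$ of finite type of the Hilbert scheme. Resolve the generic fibers of the universal family, spread out, and use noetherian induction. This partitions $H$ into finitely many integral locally closed subschemes $H_i$, carrying smooth projective families $\mathcal{Y}_i\to H_i$ that are fiberwise birational to the universal family. In each of these families either all fibers or none are rationally connected \cite[Theorem IV.3.11]{Kollar}. Apply Lemma~\ref{family} to the families of the first kind, and let $L'\subseteq M$ be the compositum of the resulting fields. Every $\Phi$ as above has a smooth model with an $L'$-point. Hence $\Phi(L')$ is Zariski dense in $\Phi$.

Now let $X$ be a smooth projective rationally connected $L$-variety of dimension $m$. Since $K_X$ is not pseudoeffective, the minimal model program gives a birational map from $X$ to a Mori fiber space $X'\to B$ over $L$. See \cite[Corollary 1.3.3]{BCHM}, and \cite{LM} for arbitrary ground fields of characteristic $0$. Here $\dim B<m$, and the fibers over a dense open subset of $B$ are geometrically integral Fano varieties with terminal singularities. Let $X^\circ\subseteq X'$ be a dense open subset isomorphic to an open subset of $X$.

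The variety $B$ is dominated by $X$, so it is rationally connected. By the choice of $L_1$, applied to a smooth projective model of $B$, the set $B(L_1)$ is Zariski dense. Choose $b\in B(L_1)$ so that the fiber $\Phi$ over $b$ is a Fano variety as above and meets $X^\circ$. Then $\Phi\cap X^\circ$ has an $L'$-point, and so does $X$.
\end{proof}

\begin{theorem}\label{number main}
Let $k$ be a number field and let $n\ge2$. There is an integer $e_0(n)$, depending only on $n$ and $\kh$, such that $W_n$ is $\tau$-incompressible for every type $\tau=(e,f)$ with $e_0(n)\le e\le\infty$. For these types,
$$n\le\kappa^\tau(k(X_1,\ldots,X_n))\le n+1\qquad\text{and}\qquad\kappa^\tau(k(X_1,X_2,\ldots))\ge n.$$
\end{theorem}

\begin{proof}
Apply Proposition~\ref{uniform} with $L=\kh$ and $m=n-2$, and set $e_0(n)=[L':\kh]$. Let $e\ge e_0(n)$. Since $L'/\kh$ is totally ramified, the valuation ring of $L'$ is in $Z^\tau(L')$.

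Let $k\subseteq k'\subseteq\kh$ and $k'\subseteq E\subseteq k'(W_n)$, where $E/k'$ has transcendence degree at most $n-2$. Let $X$ be a smooth projective model of $E/k'$. It is geometrically integral, since $W_n$ is. Embedding $k'$ in $\mathbb{C}$ and using Lemma~\ref{RC}, we see that $X$ is rationally connected. Hence $X(L')\ne\emptyset$. A rational point of the smooth variety $X_{L'}$ gives an $L'$-place of $L'(X)$ onto $L'$. Its restriction to $E$ is a $k$-place, so $Z^\tau(E)\ne\emptyset$ by Lemma~\ref{places}.

Thus $W_n$ is $\tau$-incompressible. The inequalities follow from Theorem~\ref{criterion}, Remark~\ref{examples} and Theorem~\ref{upper}.
\end{proof}

\begin{corollary}\label{infinite}
Let $F=k(X_1,X_2,\ldots)$. Then $\kappa^{(\infty,f)}(F)=\infty$ for all $f$. As $e$ tends to infinity through the integers, $\kappa^{(e,f)}(F)$ and $\pi_\p^{(e,f)}(F)$ tend to infinity, uniformly in $f$.
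\end{corollary}

\begin{proof}
Combine Theorem~\ref{number main} with Remark~\ref{compare}.
\end{proof}

The same bounds hold, with the loss of one, for function fields that need not be rational.

\begin{corollary}
Let $F$ be the function field of a smooth $k$-variety of dimension $n\ge3$ with a $\kh$-point. If $e\ge e_0(n-1)$, then $n-1\le\kappa^{(e,f)}(F)\le n+1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{criterion} and Remark~\ref{examples} to $W_{n-1}$, and use Theorem~\ref{upper}.
\end{proof}

\begin{remark}
For $n\le3$ one may take $e_0(n)=1$. The variety $X$ in the proof of Theorem~\ref{number main} is then a point or a conic. By the Lang--Weil estimate and Hensel's lemma, $W_n$ has a point over an unramified extension of $\kh$ of odd degree. By the Lang--Nishimura lemma so does $X$, and hence $X(\kh)\ne\emptyset$. Thus $\kappa^\tau(k(X_1,X_2,\ldots))\ge3$ for every type.

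For large $n$, rational connectedness alone cannot give a bounded $e_0(n)$. For each $r$ there is a Severi--Brauer variety of dimension $r-1$ over $\kh$ that has points only over extensions of degree divisible by $r$. By Theorem~\ref{criterion} and Remark~\ref{compare}, an affirmative answer to \cite[Question 2.6]{ADF} would follow if $W_n$ could be chosen $(1,1)$-incompressible for infinitely many $n$. We do not know whether this is possible.
\end{remark}

\section{Definability of holomorphy rings}

We return to a field $k$ of either kind and draw consequences that do not refer to the Kochen operator. Formulas are in the language of rings with parameters from $k$. An existential formula $\varphi(y)$ is {\it sound} if $\varphi(E)\subseteq R^\tau(E)$ for every extension $E$ of $k$. The next argument counts the transcendence degree of witnesses, as in \cite{DDF}.

\begin{corollary}\label{quantifiers}
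A sound existential formula that defines $R^\tau(F)$ in a field $F$ has at least $\kappa^\tau(F)-2$ quantifiers. In particular, if $e=\infty$, then no existential formula defines $R^\tau(F)$ in all extensions $F$ of $k$.
\end{corollary}

\begin{proof}
Suppose that $\varphi$ has $m$ quantifiers, and let $y\in R^\tau(F)$. Let $E$ be generated over $k$ by $y$ and witnesses for $\varphi(y)$. Then $y\in R^\tau(E)$ by soundness, and $E/k$ has transcendence degree at most $m+1$. By Theorem~\ref{upper} and Lemma~\ref{basic}(3), $y$ has a certificate in $F$ with at most $m+2$ elements. For the last assertion, take $F=k(X_1,X_2,\ldots)$ and use Theorem~\ref{finite main} or Corollary~\ref{infinite}.
\end{proof}

\begin{corollary}
Let $e=\infty$, and let $F^*$ be an $\aleph_1$-saturated elementary extension of $F=k(X_1,X_2,\ldots)$. Then $R^\tau(F^*)$ is not first-order definable in $F^*$, even with parameters from $F^*$.
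\end{corollary}

\begin{proof}
Since $Z^\tau(F)\ne\emptyset$, the function $\beta$ has no pole in $F$, and hence none in $F^*$. The ring $\OO$ is countable. So by Lemmas~\ref{basic} and~\ref{equation}, $R^\tau(F^*)$ is the union of countably many sets defined by sound existential formulas. If it were definable, then by saturation finitely many of these would suffice. Their disjunction $\varphi$ is sound. Since $R^\tau(F)\subseteq R^\tau(F^*)$ and $F\preceq F^*$, it would define $R^\tau(F)$ in $F$. This contradicts Corollary~\ref{quantifiers}, as $\kappa^\tau(F)=\infty$.
\end{proof}

Pfister's fields of large level show that an ultraproduct of nonreal fields can be formally real. The fields $k(W_n)$ play the same part for valuations with a prescribed finite residue field.

\begin{corollary}
Let $e=\infty$. Then $Z^\tau(k(W_n))=\emptyset$ for all $n\ge2$, but $Z^\tau(F)\ne\emptyset$ for every nonprincipal ultraproduct $F$ of these fields. In particular, the fields that have no valuation with residue field $\FF_p$ do not form an elementary class, either in characteristic $0$ or in characteristic $p$.
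\end{corollary}

\begin{proof}
The first assertion was noted in Section~3. Let $S\subseteq F$ have $m$ elements, and represent it by sets $S_n\subseteq k(W_n)$ with at most $m$ elements. For $n>m$, Theorem~\ref{finite main} or~\ref{number main} and Lemma~\ref{few} give $V_n\in\X(k(W_n))$ at which $S_n$ is admissible. The ultraproduct of the $V_n$ is in $\X(F)$, and $S$ is admissible at it. By Lemma~\ref{basic}(2), $Z^\tau(F)\ne\emptyset$. For the last assertion, take $f=1$ and $k=\QQ$ or $k=\FF_p$.
\end{proof}

\end{document}
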